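\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}

\title[Almost periodicity for Novikov's equation]{Almost periodicity for Novikov's equation and the Degasperis-Procesi equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every spatially periodic solution of Novikov's equation or of the Degasperis-Procesi equation whose momentum is a measure of one sign is almost periodic in time in $H^1$. No smallness, smoothness or genericity is assumed, and the recurrence time has a bound that is the same for all solutions. Periodic multipeakons of one sign are quasi-periodic. If the momentum is smooth and has no zeros, the solution is bounded and almost periodic in every Sobolev space.
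\end{abstract}
\maketitle

\section{Introduction}
The integrable equation
\[
u_t-u_{xxt}+4u^2u_x-3uu_xu_{xx}-u^2u_{xxx}=0
\]
of V. Novikov \cite{N} has global solutions on the circle when the initial momentum $u_0-u_0''$ does not change sign. This was proved by F. T\i\u{g}lay \cite{T} for data in $H^s$, $s\ge3$. In this paper we determine how these solutions behave for large times: they are all almost periodic. The result extends to momenta that are measures, and to the Degasperis-Procesi equation, whose global periodic solutions were constructed by Z. Yin \cite{Y1,Y2}.

We treat the two equations together in the form
\begin{equation}\label{eq:m}
m_t+u^\nu m_x+3u^{\nu-1}u_xm=0,\qquad m=u-u_{xx},
\end{equation}
where $\nu=2$ for Novikov's equation and $\nu=1$ for the Degasperis-Procesi equation. Both have Lax pairs \cite{HW,DHH}, whose spatial parts are the third order problems
\begin{equation}\label{eq:lax}
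a_x=mb,\quad b_{xx}-b=\lambda ma\quad(\nu=2),\qquad\quad a_{xxx}-a_x=\lambda ma\quad(\nu=1).
\end{equation}
Both also have multipeakon solutions, which were computed on the line in \cite{HLS,LS}.

Almost periodicity is what one expects of an integrable equation on the circle. H. McKean and E. Trubowitz \cite{MT} proved it for the Korteweg-de Vries equation, and the corresponding periodic theory of the Camassa-Holm equation is developed in \cite{CMc,EK}. These works rest on the inverse spectral theory of self-adjoint problems of second order. The problems \eqref{eq:lax} are not of this kind, and the periodic inverse theory of third order operators in \cite{Mc,BK} concerns small coefficients. For the Degasperis-Procesi equation, algebro-geometric solutions are given in \cite{HZFQ}, and R. Feola, F. Giuliani and M. Procesi \cite{FGP} construct Cantor families of quasi-periodic solutions near a constant by KAM methods. They point out that the theory which yields almost periodicity of all solutions of the Korteweg-de Vries equation is not available here. As far as we know, almost periodicity was open for both equations even for general smooth data near a nonzero constant.

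In section 2 we state the main result, theorem \ref{th:ap}, and reduce it to theorem \ref{th:peakon}. The latter says that a multipeakon moves linearly on a torus whose $j$-th angle carries the weight $j^{-2}$, uniformly in the number of peaks. In this way we never have to solve an inverse spectral problem. The reduction uses a $W^{1,1}$ estimate of the type introduced by A. Constantin and L. Molinet \cite{CMo}. Existence and uniqueness of weak solutions follow known lines (see \cite{Y2,WY}) and are included for completeness.

In section 3 we study the Floquet multipliers of \eqref{eq:lax}. Total positivity takes the place of self-adjointness, as it does on the line in \cite{LS,HLS}. We use it through an invariant complex cone; see \cite{R} for complex cones in Perron-Frobenius theory. The resulting band structure is an instance of the Harnack property of spectral curves found in \cite{KOS} for dimer models. The cone also gives the estimate on which the paper depends, proposition \ref{prop:est}.

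In section 4 we construct the tori and prove theorem \ref{th:peakon}. The periodic flows are defined by integrals around the gaps, in analogy with the action variables of H. Flaschka and D. McLaughlin \cite{FM}. The proof of their periodicity is a form of the factorization method for Lax equations \cite{RS}.

In section 5 we prove almost periodicity in stronger norms when $m$ has no zeros. For Degasperis-Procesi solutions near a constant, bounds on Sobolev norms for all time were obtained in \cite{FGPa}.

\section{Global solutions and almost periodicity}

Let $\T=\R/\Z$ and $\Lambda^2=1-\partial_x^2$. The nonlocal form of the Cauchy problem for \eqref{eq:m} is
\begin{equation}\label{eq:nloc}
u_t+u^\nu u_x=-\Lambda^{-2}(\partial_xP_1+P_0),\qquad u(0)=u_0,
\end{equation}
where $P_1=u^3+\frac32uu_x^2$, $P_0=\frac12u_x^3$ if $\nu=2$, and $P_1=\frac32u^2$, $P_0=0$ if $\nu=1$.

Let $H^1_+$ be the set of $u\in H^1(\T)$ for which $m=\Lambda^2u$ is a nonnegative measure. By a \emph{solution} we mean a continuous map $u:\R\to H^1_+$ that satisfies \eqref{eq:nloc} in distributions. The global strong solutions of \cite{T,Y1} with $m\ge0$ are solutions in this sense. Nonpositive momenta are covered by the symmetries $u\mapsto-u$ for $\nu=2$ and $u(t,x)\mapsto-u(t,-x)$ for $\nu=1$.

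We list a few properties of $H^1_+$. If $\mu=m(\T)=\int u\,dx$ is the mass, the formula $u=\frac12e^{-|\cdot|}*m$ gives
\begin{equation}\label{eq:basic}
|u_x|\le u\le2\mu,\qquad \mu\le\|u\|_{H^1}\le2\mu,\qquad |\hat u(n)|\le\frac{\mu}{1+4\pi^2n^2}.
\end{equation}
The total variation of $u_x$ is at most $2\mu$, and bounded subsets of $H^1_+$ are relatively compact in $H^1$. If $u$ and $\bar u$ have mass at most $1$, then\footnote{The sign $\lesssim$ hides an absolute constant.}
\begin{equation}\label{eq:interp}
\|u-\bar u\|_{H^1}^2\le2\|u-\bar u\|_\infty,\qquad \|u-\bar u\|_{H^1}^5\lesssim\|u-\bar u\|_{H^{-1}}.
\end{equation}
The first bound comes from $\|u-\bar u\|_{H^1}^2=\int(u-\bar u)\,d(m-\bar m)$. For the second, \eqref{eq:basic} gives $\|u-\bar u\|_{H^1}^2\lesssim n^4\|u-\bar u\|_{H^{-1}}^2+n^{-1}$ for all $n\ge1$, and we optimize in $n$.

A continuous function from $\R$ to a Banach space is \emph{almost periodic} if the set of its translates is totally bounded in the uniform norm. By the theorems of Bochner and Bohr, these are exactly the uniform limits of trigonometric polynomials with real frequencies.

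\begin{theorem}[Almost periodicity]\label{th:ap}
Let $\nu\in\{1,2\}$ and $u_0\in H^1_+$. Then \eqref{eq:nloc} has a unique solution, and this solution is an almost periodic function of $t$ with values in $H^1(\T)$. More precisely, there is an absolute constant $C$ such that for $0<\varepsilon<1$ every set of more than $\exp(C\varepsilon^{-5})$ real numbers contains $\tau\ne\tau'$ with
\begin{equation}\label{eq:ap}
\sup_{t\in\R}\|u(t+\tau)-u(t+\tau')\|_{H^1}\le\varepsilon\|u_0\|_{H^1}.
\end{equation}
\end{theorem}

Taking consecutive integers, we see that every solution repeats its whole history, with relative error $\varepsilon$, after some time between $1$ and $\exp(C\varepsilon^{-5})$.

An \emph{$N$-peakon} is a function in $H^1_+$ with $m=\sum_{k\in\Z}m_k\delta_{x_k}$, where $x_k<x_{k+1}$, $x_{k+N}=x_k+1$ and $m_{k+N}=m_k>0$. We denote the manifold of these configurations $(x_k,m_k)$ by $\mathcal P_N$. A curve in $\mathcal P_N$ gives a solution of \eqref{eq:nloc} when
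\begin{equation}\label{eq:ode}
\dot x_k=u(x_k)^\nu,\qquad \dot m_k=-(3-\nu)\,m_k\,u(x_k)^{\nu-1}\,\frac{u_x(x_k-)+u_x(x_k+)}2 .
\end{equation}
See \cite[\S\S2--3]{HLS}. These are local jump conditions at the peaks, so they are the same on the circle as on the line.

\begin{theorem}[Multipeakons]\label{th:peakon}
Let $u_0$ be an $N$-peakon with $\|u_0\|_{H^1}=1$. Then the solution of \eqref{eq:ode} is global and $u(t)=\mathcal U(\omega t)$, where $\omega\in\R^N$ and $\mathcal U:\T^N\to H^1_+$. The values of $\mathcal U$ have mass at most $1$, and
\begin{equation}\label{eq:holder}
\|\mathcal U(\theta)-\mathcal U(\theta')\|_{H^1}^5\lesssim \operatorname{dist}(\theta,\theta'):=\sum_{j=0}^{N-1}\frac{|\theta_j-\theta'_j|_\T}{(j+1)^2}
\end{equation}
with a constant independent of $N$ and $u_0$.
\end{theorem}

Theorem \ref{th:peakon} is proved in section 4. We first show that it implies theorem \ref{th:ap}.

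\begin{proof}[Proof of theorem \ref{th:ap}]
\emph{Uniqueness.} Let $u,\bar u$ be two solutions. On a bounded time interval their masses are bounded, and $z=u_x-\bar u_x$ satisfies $z_t+(u^\nu z)_x=H$, where
\[
H=-\big((u^\nu-\bar u^\nu)\bar u_x\big)_x+(1-\Lambda^{-2})(P_1-\bar P_1)-\partial_x\Lambda^{-2}(P_0-\bar P_0).
\]
Since $\bar u_x$ has bounded variation, $H(t)$ is a measure of total variation at most $C'\|u-\bar u\|_{W^{1,1}}$, with $C'$ depending on the masses. Mollify the equation in $x$. As $u^\nu$ is Lipschitz, the commutator tends to zero in $L^1$ by Friedrichs' lemma. Hence $\|z\|_{L^1}$ changes by at most the time integral of the total variation of $H$. Also $\|u_t-\bar u_t\|_{L^1}\le C'\|u-\bar u\|_{W^{1,1}}$ by \eqref{eq:nloc}. Gronwall's inequality gives
\begin{equation}\label{eq:stab}
\|u(t)-\bar u(t)\|_{W^{1,1}}\le e^{2C'|t|}\|u(0)-\bar u(0)\|_{W^{1,1}}.
\end{equation}

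\emph{Existence.} The case $u_0=0$ is trivial. By the scaling $u\mapsto\alpha u(\alpha^\nu t,x)$ we may assume $\|u_0\|_{H^1}=1$. Approximating $m_0$ weakly by finite sums of point masses, we obtain multipeakons $u^n_0\to u_0$ in $H^1$, which we normalize in the same way. By theorem \ref{th:peakon} the solutions $u^n$ are global and have mass at most $1$. By \eqref{eq:stab} and \eqref{eq:interp} they converge in $H^1$, locally uniformly in $t$. They are uniformly Lipschitz in $x$, so the limit $u$ solves \eqref{eq:nloc}.

\emph{Counting translates.} Suppose that \eqref{eq:ap} fails for every pair among $\tau_1,\dots,\tau_l$. Finitely many values of $t$ witness these strict inequalities, so they also hold for one of the $u^n$. By \eqref{eq:holder} the points $\omega\tau_i\in\T^N$ have mutual distances at least $c\varepsilon^5$, where $c>0$ is absolute.

Let $J$ be the smallest integer with $2/J<c\varepsilon^5$. For $j\le\min(J,N)$ divide the circle of $\theta_{j-1}$ into $\lceil J^2/j^2\rceil$ equal arcs. This divides $\T^N$ into cells of diameter at most $J\cdot J^{-2}+\sum_{j>J}j^{-2}\le2/J$. Each cell contains at most one of the points $\omega\tau_i$, so
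\[
l\le2^JJ^{2J}/(J!)^2\le(2e^2)^J\le\exp(C\varepsilon^{-5}).
\]
This proves the quantitative statement, and therefore the translates of $u$ are totally bounded.
\end{proof}

\section{Floquet multipliers}

Fix an $N$-peakon. To give \eqref{eq:lax} a meaning at the peaks, we cut the line at each $x_k$ and insert an interval $I_k$ of length $m_k$. Let $s$ be the coordinate on the new line, whose period is $L=1+\mu$, and let a prime denote $d/ds$. Let $\rho$ be the indicator function of $\bigcup I_k$ and $\xi=1-\rho$, so that $x'=\xi$. Then $u$ and $p=u_x$ extend to the unique continuous periodic solution of
\begin{equation}\label{eq:up}
u'=\xi p,\qquad p'=\xi u-\rho.
\end{equation}
The spectral problem for $\psi=(a,b,c)^{\mathsf T}$ is
\begin{equation}\label{eq:sys}
\psi'=U(\lambda)\psi,\qquad U(\lambda)=\xi A+\rho B(\lambda),
\end{equation}
where, in terms of the matrix units $e_{ij}$,
\begin{align*}
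A&=e_{23}+e_{32}, & B&=e_{12}+\lambda e_{31} &&(\nu=2),\\
A&=e_{12}+e_{23}+\tfrac12(e_{21}+e_{32}), & B&=\lambda e_{31} &&(\nu=1).
\end{align*}
With $\xi=1$ and $\rho=m$ this would be \eqref{eq:lax}. We put $d=c$ if $\nu=2$ and $d=c+a/2$ if $\nu=1$. In both cases
\begin{equation}\label{eq:bd}
b'=\xi d,\qquad d'=\xi b+\lambda\rho a.
\end{equation}

The monodromy matrix $M(s,\lambda)$ is defined by $\psi(s+L)=M\psi(s)$. It satisfies $M'=[U,M]$ and $\det M=1$, and its eigenvalues are the \emph{multipliers}. It is a product of matrices
\begin{equation}\label{eq:factors}
e^{tA}=I+A\sinh t+A^2(\cosh t-1),\qquad e^{tB(\lambda)}=e^{tB(0)}+\lambda e_3\zeta(t),
\end{equation}
with $t\ge0$. Here $\zeta(t)$ is the row $(t,t^2/2,0)$ if $\nu=2$ and $(t,0,0)$ if $\nu=1$. Thus $T(\lambda)=\operatorname{tr}M$ is a real polynomial of degree $N$, with leading coefficient $\prod_k\zeta(m_k)e^{(x_k-x_{k-1})A}e_3>0$.

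\emph{Duality.} If $\psi$ solves \eqref{eq:sys} at $\lambda=\kappa\ne0$ and $\tilde\psi$ solves it at $-\kappa$, then the nondegenerate pairing
\[
\langle\psi,\tilde\psi\rangle=c\tb-b\tc-\kappa a\ta\quad(\nu=2),\qquad
\langle\psi,\tilde\psi\rangle=c\ta-b\tb+a\tc\quad(\nu=1)
\]
does not depend on $s$. Define $R^*$ by $\langle R\psi,\tilde\psi\rangle=\langle\psi,R^*\tilde\psi\rangle$. Then $(M(\kappa)^{-1})^*=M(-\kappa)$, so the multipliers are the roots of
\[
F(\kappa,w)=w^3-T(\kappa)w^2+T(-\kappa)w-1 .
\]
The spectral projection for a simple multiplier $w$ is
\begin{equation}\label{eq:proj}
\Pi=\frac{(w^2-Tw)I+wM+M^{-1}}{F_w(\kappa,w)}=\psi\,\langle\,\cdot\,,\tilde\psi\rangle,
\end{equation}
where $\psi,\tilde\psi$ have multipliers $w,1/w$ and $\langle\psi,\tilde\psi\rangle=1$. The matrix $\Pi^*$ is the spectral projection of $M(-\kappa)$ for $1/w$. Explicitly,
\begin{equation}\label{eq:rankone}
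\begin{aligned}
\Pi&=\psi\,(-\kappa\ta,-\tc,\tb),&\quad \Pi^*&=\tilde\psi\,(-\kappa a,c,-b)&\quad&(\nu=2),\\
\Pi&=\psi\,(\tc,-\tb,\ta),& \Pi^*&=\tilde\psi\,(c,-b,a)&&(\nu=1).
\end{aligned}
\end{equation}
In particular $\Pi$ and $\Pi^*$ have the same diagonal entries up to order.

\emph{Small $\kappa$.} At $\kappa=0$ the multipliers are $1$ and $e^{\pm1}$, and the periodic solution is $a=1$, $b=d=0$. Continue it holomorphically in $\kappa$ to a Floquet solution with multiplier $w_*(\kappa)$. The first order terms of $b$ and $d$ are periodic, so \eqref{eq:up} and \eqref{eq:bd} give
\begin{equation}\label{eq:small}
a=1+O(\kappa),\qquad b=-\kappa u+O(\kappa^2),\qquad d=-\kappa p+O(\kappa^2).
\end{equation}
Integrating $a'=\rho b$ or $a'=\xi b$ over a period, we find
\begin{equation}\label{eq:trace}
-\partial_\kappa w_*(0)=\|u\|_{H^1}^2\quad(\nu=2),\qquad -\partial_\kappa w_*(0)=\mu\quad(\nu=1).
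\end{equation}
These quantities are therefore determined by $T$.

\begin{proposition}[Dominant multiplier]\label{prop:dom}
For $\lambda\in\Omega=\C\setminus(-\infty,0]$ there is a simple multiplier $w_3(\lambda)$ whose modulus exceeds that of the other two. It is holomorphic in $\Omega$ and positive for $\lambda>0$. For nonreal $\lambda$ the three multipliers have distinct moduli, and each of the three spectral projections satisfies
\begin{equation}\label{eq:diag}
|\Pi_{ii}(s,\lambda)|\le5|\lambda|/|\operatorname{Im}\lambda|,\qquad i=1,2,3,\quad s\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Call a matrix elementary if it is positive diagonal, or equal to $I+te_{ij}$ with $|i-j|=1$, or equal to $I+t\lambda e_{31}$, where $t\ge0$. The exponential of a nonnegative tridiagonal matrix is totally nonnegative, hence a product of elementary matrices of the first two kinds \cite{L}. This applies to $e^{tA}$. The matrix $e^{tB}$ is elementary if $\nu=1$, and equals $(I+\frac t2e_{12})(I+t\lambda e_{31})(I+\frac t2e_{12})$ if $\nu=2$. So $M$ is a product of elementary matrices.

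Let $\vartheta=\arg\lambda\in[0,\pi)$; the lower half plane is treated by conjugation. Consider the columns $\psi$ and rows $y$ with nonzero entries whose arguments $\alpha_i$ and $\beta_i$ can be chosen so that
\[
\alpha_1\le\alpha_2\le\alpha_3\le\alpha_1+\vartheta,\qquad \beta_3\le\beta_2\le\beta_1\le\beta_3+\vartheta.
\]
An elementary matrix can only move one argument toward a neighbor in its chain, without passing it. Hence $M$ preserves both sets. The three numbers $\alpha_i+\beta_i$ differ pairwise by at most $\vartheta$, so
\begin{equation}\label{eq:cone}
|y\psi|\ge\cos(\vartheta/2)\sum_i|y_i\psi_i|.
\end{equation}

Let $\psi^0$ be a positive column. The ratios of the entries of $M^n\psi^0$ are holomorphic in $\Omega$ and omit $(-\infty,0]$, so they form a normal family. For $\lambda>0$ we have $M\ge I+A+\mu B$ entrywise, so $M$ is primitive. By the Perron-Frobenius theorem the ratios converge there, to limits independent of $\psi^0$. By Vitali's theorem $M^n\psi^0$, divided by its first entry, converges throughout $\Omega$ to a holomorphic vector $\psi(\lambda)$ independent of $\psi^0$. In the same way we obtain a row $y(\lambda)$ with $y_1=1$. By analytic continuation they are right and left eigenvectors for a holomorphic eigenvalue $w_3$ that extends the Perron root.

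Inequality \eqref{eq:cone} passes to the limit and gives $y\psi\ne0$ and $y\psi^0\ne0$. Let $\Pi_3=\psi y/(y\psi)$. In the sum
\[
M^n\psi^0=w_3^n\Pi_3\psi^0+M^n(I-\Pi_3)\psi^0
\]
the last term is $o(|w_3|^n)$, because the direction of the sum tends to that of $\psi$. Positive columns span $\C^3$, so $M(I-\Pi_3)$ has spectral radius less than $|w_3|$. Moreover $|(\Pi_3)_{ii}|\le1/\cos(\vartheta/2)$ by \eqref{eq:cone}.

For nonreal $\lambda$, duality shows that $w_1(\lambda)=1/w_3(-\lambda)$ has strictly the smallest modulus, and that the diagonal entries of its projection are at most $1/\sin(\vartheta/2)$ in modulus. Both bounds are at most $2/\sin\vartheta$. The three projections add up to $I$, and \eqref{eq:diag} follows.
\end{proof}

The function $\Delta=\frac12w_3^{1/2}(T-w_3)$ is holomorphic in $\Omega$ and real for $\lambda>0$. The two multipliers other than $w_3$ are
\begin{equation}\label{eq:w}
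w=w_3^{-1/2}\big(\Delta\pm\sqrt{\Delta^2-1}\big).
\end{equation}
Thus $\Delta$ can play the role of Hill's discriminant.

\begin{proposition}[Gaps]\label{prop:gaps}
The function $\Delta$ has exactly $N$ zeros $0<\kappa_1<\dots<\kappa_N$, and $\pm\kappa_j$ are all the roots of $T(\lambda)T(-\lambda)-1$. For $1\le j<N$ the function $\Delta^2-1$ has exactly two zeros, counted with multiplicity, in the strip $\kappa_j\le\operatorname{Re}\lambda\le\kappa_{j+1}$. They are real, $\kappa_j<\lambda_j^-\le\lambda_j^+<\kappa_{j+1}$.
\end{proposition}

\begin{proof}
If $\Delta(\lambda)\in[-1,1]$, the two multipliers \eqref{eq:w} have equal moduli, so $\lambda>0$. Hence all local preimages of $[-1,1]$ are real. By the local form of a holomorphic map, a critical point of $\Delta$ with value in $[-1,1]$ must be a nondegenerate local maximum of $|\Delta|$ on the real axis, with $|\Delta|=1$.

For large $\lambda\in\Omega$ we have $|w_3|\ge|T(\lambda)|/3$. The sum of the other two multipliers equals $(T(-\lambda)-1/w_3)/w_3$ and is therefore bounded. So $w_3=T+O(1)$, and $w_1(\lambda)=1/w_3(-\lambda)$ is asymptotic to a positive multiple of $(-\lambda)^{-N}$. As a branch of a root of $F$, the function $w_1$ extends continuously and without zeros to the closed upper half plane. It is positive on $(-\infty,0]$. Consequently its argument goes from $0$ to $N\pi$ along the positive axis, and $w_1$ is purely imaginary at $N$ or more points there. At such a point $\bar w_1=-w_1$ is also a multiplier, so $\Delta=0$. On the other hand the product of the pairwise sums of the multipliers is the even polynomial $T(\lambda)T(-\lambda)-1$, of degree $2N$. This proves the first assertion.

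By Rolle's theorem $|\Delta|\ge1$ somewhere in $(\kappa_j,\kappa_{j+1})$. Let $\lambda_j^-$ and $\lambda_j^+$ be the first and last points of this interval where $|\Delta|=1$. If they coincide, this point is a double zero of $\Delta^2-1$. Otherwise $|\Delta|>1$ between them, since $|\Delta|$ has no local minimum with value in $(0,1]$, and then both zeros are simple.
\end{proof}

In the $j$-th strip write $\Delta^2-1=(\kappa-\lambda_j^-)(\lambda_j^+-\kappa)g(\kappa)^2$, where $g$ is holomorphic, has no zeros, and is positive for real $\kappa$. Off the gap $[\lambda_j^-,\lambda_j^+]$ put
\[
\sqrt{\Delta^2-1}=ig\sqrt{(\kappa-\lambda_j^-)(\kappa-\lambda_j^+)},
\]
the last root being asymptotic to $\kappa$ at infinity. The plus sign in \eqref{eq:w} defines a simple multiplier that is holomorphic in the strip minus the gap. Let $C_j$ be a positively oriented circle in the open strip that surrounds the gap. In integrals over $C_j$, the symbols $w$ and $\Pi$ always refer to this multiplier.

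\begin{proposition}[Uniform estimate]\label{prop:est}
If $\mu\le1$, then for all $s$, all $i\in\{1,2,3\}$ and $1\le j<N$,
\[
\Big|\oint_{C_j}\Pi_{ii}(s,\kappa)\frac{d\kappa}{\kappa^2}\Big|\lesssim\frac1{j^2}.
\]
\end{proposition}

\begin{proof}
Let $k=(1+|\lambda|)^{1/3}$. In the variables $(ka,b,c/k)$ all coefficients of \eqref{eq:sys} are at most $k$ in modulus. Since $L\le2$,
\begin{equation}\label{eq:growth}
\log\|M(s,\lambda)^{\pm1}\|\lesssim1+|\lambda|^{1/3}.
\end{equation}
The polynomial $T(\lambda)T(-\lambda)-1$ has the value $(1+2\cosh1)^2-1>1$ at the origin. By \eqref{eq:growth}, Cauchy's estimate gives $\kappa_1\gtrsim1$, and Jensen's formula on $|\lambda|\le2\kappa_j$ then gives
\begin{equation}\label{eq:count}
\kappa_j\gtrsim j^3.
\end{equation}

The bound \eqref{eq:diag} is not integrable across the real axis, so we need another one near $\kappa_j$. At $\kappa_j$ the multipliers are $w_3>1$ and $\pm iw_3^{-1/2}$. Hence the discriminant $D$ of $F$ with respect to $w$ satisfies
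\[
|D(\kappa_j)|=4w_3^{-1}(w_3^2+w_3^{-1})^2\ge4 .
\]
Now $D$ is a fixed polynomial in $T(\pm\kappa)$. By \eqref{eq:growth} and Cauchy's estimate, $|D|\ge1$ within distance $\exp(-C\kappa_j^{1/3})$ of $\kappa_j$, where $C$ is absolute. Since $|D|$ is the product of $|F_w|$ over the three multipliers, \eqref{eq:growth} gives a lower bound of the same form for each $|F_w|$ there. Increasing $C$ and using \eqref{eq:proj}, we obtain for all three projections
\[
\|\Pi(s,\kappa)\|\le1/\eta\quad\text{for }|\kappa-\kappa_j|\le\eta:=\exp(-C\kappa_j^{1/3}).
\]
Together with \eqref{eq:diag} this yields, for $1\le j\le N$,
\[
\int_{\operatorname{Re}\kappa=\kappa_j}|\Pi_{ii}|\frac{|d\kappa|}{|\kappa|^2}
\lesssim\frac1{\kappa_j^2}+\int_\eta^\infty\frac{dy}{y(\kappa_j+y)}
=\frac1{\kappa_j^2}+\frac{\log(1+\kappa_j/\eta)}{\kappa_j}\lesssim\kappa_j^{-2/3}.
\]
By \eqref{eq:diag} we may deform $C_j$ into the two boundary lines of its strip. The proposition now follows from \eqref{eq:count}.
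\end{proof}

\section{Quasi-periodicity of multipeakons}

Let $R(s)$ solve $R'=[U(\kappa),R]$. We associate with it two functions $v$ and $r$, given below together with their values for $R=\psi\langle\,\cdot\,,\tilde\psi\rangle$:
\begin{align*}
v&=2R_{23}=2b\tb, & r&=2(R_{33}-R_{22})=2(c\tb+b\tc) &&(\nu=2),\\
v&=R_{12}+R_{23}=b\ta-a\tb, & r&=R_{33}-R_{11}=c\ta-a\tc &&(\nu=1).
\end{align*}
These rank one matrices span all solutions when $\kappa\ne0$. So \eqref{eq:sys} shows that $v'=\xi r$ and that $r$ is affine on each $I_k$; the same holds at $\kappa=0$ by continuity. By \eqref{eq:rankone}, $v$ and $r$ change sign when $R$ is replaced by $R^*$.

For periodic $R$ define a complex tangent vector $X[R]$ to $\mathcal P_N$ by
\begin{equation}\label{eq:X}
\dot x_k=v|_{I_k},\qquad \dot m_k=-\beta\int_{I_k}r\,ds,\qquad \beta=\frac{3-\nu}\nu .
\end{equation}
Let $X_0$ be the translation field $\dot x_k=1$, $\dot m_k=0$, and put
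\[
X_j=\oint_{C_j}X[\Pi(\kappa)]\frac{d\kappa}\kappa,\qquad 1\le j<N.
\]
We show first that \eqref{eq:ode} is a linear combination of these fields, and then that their flows commute and have period $1$.

\begin{proposition}[Frequencies]\label{prop:span}
The $X_j$ are smooth real vector fields on $\mathcal P_N$, invariant under translations. The vector field \eqref{eq:ode} equals $\sum_{j=0}^{N-1}\omega_jX_j$, where the real numbers $\omega_j$ depend only on the polynomial $T$.
\end{proposition}

\begin{proof}
Let $Y(\kappa)=X[M(\kappa)]$. This is a polynomial in $\kappa$ whose coefficients are real vector fields, and $Y(0)=2\sinh1\cdot X_0$. Since $X[I]=0$, duality and \eqref{eq:proj} give
\begin{equation}\label{eq:XY}
X[\Pi]=\frac{wY(\kappa)-Y(-\kappa)}{F_w(\kappa,w)}.
\end{equation}

\emph{The degree of $Y$.} At the left and right ends of $I_k$ the monodromy matrix is $GS$ and $SG$, where $S=e^{m_kB}$ and $G$ has degree at most $N-1$. Let $G_0$ be the coefficient of $\kappa^{N-1}$ in $G$, and let $z=G_0e_3$, $\zeta=\zeta(m_k)$. By \eqref{eq:factors}, $z$ is a multiple of $e^{(x_k-x_{k-1})A}e_3$, so $z_1=0$ if $\nu=2$. The coefficients of $\kappa^N$ at the two ends are $z\zeta$ and $e_3\zeta G_0$. The first has $v=0$ and $r=-\nu\zeta z$, and the second has $r=\nu\zeta z$. As $v$ is constant and $r$ is affine on $I_k$, we conclude that $\deg Y\le N-1$.

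\emph{Periods.} By \eqref{eq:XY} we have $X_j=\mathcal L_j(Y)$, where
\[
\mathcal L_j(y)=\oint_{C_j}\frac{wy(\kappa)-y(-\kappa)}{F_w}\frac{d\kappa}\kappa .
\]
The circles may be kept fixed under small changes of the configuration, so $X_j$ is smooth. Translation invariance is clear. We have $F_w=2(w-w_3)w_3^{-1/2}\sqrt{\Delta^2-1}$. Shrink $C_j$ onto the gap and parametrize its two sides by $\kappa=\frac12(\lambda_j^++\lambda_j^-)+\delta\cos\phi$, where $\delta=\frac12(\lambda_j^+-\lambda_j^-)$. Then $\sqrt{\Delta^2-1}=-g\delta\sin\phi$, the multiplier $w$ is real, and
\begin{equation}\label{eq:period}
\mathcal L_j(y)=-\int_0^{2\pi}\big(wy(\kappa)-y(-\kappa)\big)\frac{w_3^{1/2}\,d\phi}{2(w_3-w)g\kappa}.
\end{equation}
For $\delta=0$ this formula is the residue theorem. The weight is positive. In particular $X_j$ is real.

We claim that $y\mapsto y(0)$ and $\mathcal L_1,\dots,\mathcal L_{N-1}$ form a basis of the linear functionals on real polynomials of degree at most $N-1$. Suppose that they all vanish on $y$, and write $\tilde y(\kappa)=y(-\kappa)$. The product of $wy-\tilde y$ over the three multipliers is
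\[
\mathcal N=y^3-T(-\kappa)y^2\tilde y+T(\kappa)y\tilde y^2-\tilde y^3,
\]
an odd polynomial of degree at most $4N-3$. By \eqref{eq:period}, $wy-\tilde y$ vanishes at two or more points of the $\phi$-circle. If they lie over different values of $\kappa$, we get two zeros of $\mathcal N$ in the gap. If they lie over the same value, this value is an interior point of the gap or the gap is a single point. Both multipliers \eqref{eq:w} are then holomorphic near it and both factors vanish, so $\mathcal N$ has a double zero. Counting the $N-1$ gaps, their reflections and the triple zero at the origin, we find $4N-1$ zeros. Hence $\mathcal N\equiv0$.

If $y\not\equiv0$, the real rational function $\tilde y/y$ is therefore a multiplier. Near $\kappa_1$ the only real multiplier is $w_3$, so $w_3=\tilde y/y$ on the whole positive axis. This is impossible because $w_3\to\infty$, and the claim is proved.

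\emph{The peakon field.} Take the multiplier $w_*$ and the solution $\psi(\kappa)$ of \eqref{eq:small}. Then $\langle\psi(\kappa),\psi(-\kappa)\rangle=-\kappa^{\nu-1}(1+O(\kappa))$, and $\tilde\psi$ is $\psi(-\kappa)$ divided by this number. For the corresponding projection we get
\[
v=2\kappa u^\nu+O(\kappa^2),\qquad r=2\kappa\nu u^{\nu-1}p+O(\kappa^2).
\]
On $I_k$ the function $p$ runs linearly from $u_x(x_k-)$ to $u_x(x_k+)$. So the field \eqref{eq:ode} is $\frac12\partial_\kappa X[\Pi]$ at $\kappa=0$. By \eqref{eq:XY} this is $\mathcal L(Y)$ for a real linear functional $\mathcal L$ that depends only on $T$. It remains to expand $\mathcal L$ in the basis above, which also depends only on $T$.
\end{proof}

Let $Q=\operatorname{diag}(0,1,1)$ if $\nu=2$ and $Q=I$ if $\nu=1$. For a projection $\Pi=\Pi(s,\kappa)$ as in \eqref{eq:proj}, set
\begin{equation}\label{eq:V}
V(s,\lambda,\kappa)=K-\frac{\kappa\Pi}{\lambda-\kappa}-\frac{\kappa\Pi^*}{\lambda+\kappa},\qquad K=vA-Q(\Pi-\Pi^*).
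\end{equation}
We call the endpoints of the intervals $I_k$ \emph{vertices}.

\begin{proposition}[Lax equation]\label{prop:lax}
The matrix $K$ is lower triangular. Let $S(\lambda)$ be the transfer matrix of \eqref{eq:sys} between consecutive vertices $s^-<s^+$. Its derivative in the direction $X[\Pi]$ is
\begin{equation}\label{eq:Sdot}
\dot S=V(s^+)S-SV(s^-).
\end{equation}
Consequently $\dot M=[V,M]$ at every vertex.
\end{proposition}

\begin{proof}
Write $\mathcal DZ=Z'+[Z,U(\lambda)]$. We claim that
\begin{equation}\label{eq:zc}
\mathcal DV=r\,(\xi A-\beta\rho B(\lambda)).
\end{equation}
Note that $\mathcal D\Pi=(\lambda-\kappa)\rho[\Pi,e_{31}]$ and $\mathcal D\Pi^*=(\lambda+\kappa)\rho[\Pi^*,e_{31}]$. Where $\rho=0$, \eqref{eq:zc} follows from $QA=AQ$ and $v'=r$. It remains to check it on $I_k$, where $v'=0$.

Let $\nu=1$. By \eqref{eq:rankone}, $K$ is lower triangular with diagonal $(r,0,-r)$. We have $V=vA-\frac{\lambda}{\lambda-\kappa}\Pi+\frac{\lambda}{\lambda+\kappa}\Pi^*$, so on $I_k$ we get $\mathcal DV=\lambda[K,e_{31}]=-2rB$.

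Let $\nu=2$, and put $g_1=a\tb-b\ta$, $g_2=a\tc-c\ta$. By \eqref{eq:rankone},
\[
K=\begin{pmatrix}0&0&0\\-\kappa g_1&r/2&0\\-\kappa g_2&v+2c\tc&-r/2\end{pmatrix}.
\]
On $I_k$ we have $g_1'=0$, $g_2'=b\tc-c\tb-2\kappa a\ta$, $r'=2\kappa g_1$ and $(c\tc)'=\kappa g_2$. Therefore
\[
K'+[K,B]+\frac r2B=\kappa\begin{pmatrix}g_1&0&0\\0&0&0\\-g_2'&g_2&-g_1\end{pmatrix}=\kappa[\Pi+\Pi^*,e_{31}],
\]
which is \eqref{eq:zc}.

Between $s^-$ and $s^+$ the matrix $U$ is constant and commutes with $\mathcal DV$. Hence $(e^{-\tau U}V(s^-+\tau)e^{\tau U})_\tau=\mathcal DV$, and $S^{-1}V(s^+)S-V(s^-)=\int_{s^-}^{s^+}\mathcal DV\,ds$. By \eqref{eq:X} and \eqref{eq:zc}, this integral is $U$ times the derivative of the length $s^+-s^-$. That is, it equals $S^{-1}\dot S$.
\end{proof}

\begin{proposition}[Periodicity]\label{prop:torus}
The flows of $X_1,\dots,X_{N-1}$ are complete, preserve $T$, commute, and have period $1$.
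\end{proposition}

\begin{proof}
Integrating in $\kappa$, we see that \eqref{eq:Sdot} holds for $X_j$ with
\[
V_j(\lambda)=\oint_{C_j}K\frac{d\kappa}\kappa+\oint_{C_j}\frac{\Pi(\kappa)\,d\kappa}{\kappa-\lambda}-\oint_{C_j}\frac{\Pi(\kappa)^*\,d\kappa}{\kappa+\lambda},\qquad\lambda\notin\pm C_j .
\]
So $T$ is constant along integral curves. By \eqref{eq:trace} and \eqref{eq:basic} the mass stays bounded. By \eqref{eq:proj}, $\Pi$, $v$ and $r$ then stay bounded on $C_j$. Thus $\dot x_k$ and the logarithmic derivatives of $m_k$ and $x_{k+1}-x_k$ are bounded, and the flow is complete.

Now follow finitely many of these flows one after another, forward or backward, with parameter $\tau\in[0,1]$. Let $\theta_j(\tau)$ be the signed time spent on $X_j$ up to $\tau$. It suffices to show that the configuration returns to its starting point whenever all $\theta_j(1)$ are integers.

At each vertex solve
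\[
\partial_\tau\Phi=\sum_j\dot\theta_jV_j(\lambda)\,\Phi,\qquad\Phi(0,\lambda)=I .
\]
Then $\Phi$ is holomorphic in $\lambda$ on the Riemann sphere minus the disjoint circles $\pm C_j$, and $M(\tau)=\Phi M(0)\Phi^{-1}$. Since the circles can be moved slightly, $V_j$ and $\Phi$ continue analytically across them from either side. For $\lambda\in C_j$ the inner and outer values satisfy $V_j^{\rm in}-V_j^{\rm out}=2\pi i\,\Pi(\tau,\lambda)$. As $\Pi$ is a spectral projection of $M$, we have $\Pi(\tau,\lambda)\Phi^{\rm out}=\Phi^{\rm out}\Pi(0,\lambda)$. Uniqueness for linear differential equations gives
\[
\Phi^{\rm in}(\tau,\lambda)=\Phi^{\rm out}(\tau,\lambda)\exp\big(2\pi i\,\theta_j(\tau)\Pi(0,\lambda)\big).
\]
On $-C_j$ the same holds with $-\theta_j$ in place of $\theta_j$ and with the spectral projection $\Pi(0,-\lambda)^*$ of $M(0,\lambda)$. At $\tau=1$ all these exponentials equal $I$. Hence $\Phi(1,\cdot)$ is holomorphic on the whole sphere, and so it is a constant matrix $\Phi_1$.

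We evaluate this constant at two points. At $\lambda=\infty$ we have $V=K$, which is lower triangular and satisfies $(I-Q)K=0$. So $\Phi_1$ is lower triangular and $(I-Q)\Phi_1=I-Q$. At $\lambda=0$, \eqref{eq:V} gives $QV=vAQ$. So at a vertex of $I_k$ we have $Q\Phi_1=e^{\delta A}Q$, where $\delta$ is the total displacement of $x_k$. The $(2,3)$ entry gives $\sinh\delta=0$. Therefore $\delta=0$ and $\Phi_1=I$ at every vertex. By \eqref{eq:Sdot} the matrices $e^{m_kB}$ also return to their initial values, and so do the $m_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:peakon}]
Let $\mathcal U(\theta)$ be the multipeakon obtained from $u_0$ by following $X_j$ for time $\theta_j$, for $0\le j<N$. By propositions \ref{prop:span} and \ref{prop:torus}, $\mathcal U$ is defined on $\T^N$, and the solution of \eqref{eq:ode} is $\mathcal U(\omega t)$. All values of $\mathcal U$ have the same $T$, so they have mass at most $1$ by \eqref{eq:trace} and \eqref{eq:basic}.

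We turn to \eqref{eq:holder}. A change of $\theta_0$ alone is a translation and is controlled by \eqref{eq:basic} and \eqref{eq:interp}. So assume $\theta_0=\theta_0'$. Join $\theta$ to $\theta'$ by a shortest segment with parameter $\tau\in[0,1]$, and along it put
\[
\sigma_i(s)=\sum_{j\ge1}\dot\theta_j\oint_{C_j}\Pi_{ii}(s,\kappa)\frac{d\kappa}{\kappa^2}.
\]
By proposition \ref{prop:est}, $\|\sigma_i\|_\infty\lesssim\operatorname{dist}(\theta,\theta')$. We must express the motion of $u$ through these functions. In the direction $X[\Pi]$ we have
\begin{equation}\label{eq:mdot}
\dot m=\sum_k\big(\dot m_k\delta_{x_k}-m_k\dot x_k\partial_x\delta_{x_k}\big).
\end{equation}

\emph{The Degasperis-Procesi equation.} Consider $\chi=b\tb=-\Pi_{22}$, which is a continuous function of $x$. Between the peaks \eqref{eq:bd} gives $\chi_x=d\tb+b\tilde d$, $\chi_{xx}=2b\tb+2d\tilde d$ and $\chi_{xxx}=4\chi_x$. On $I_k$ the first two expressions have $s$-derivatives $-\kappa v$ and $-2\kappa r$. Their jumps at $x_k$ are therefore $-\kappa m_k\dot x_k$ and $\kappa\dot m_k$. By \eqref{eq:mdot}, $\chi_{xxx}-4\chi_x=\kappa\dot m$. Along the segment we thus have $\dot m=(4\partial_x-\partial_x^3)\sigma_2$, so that $\|\dot u\|_{H^{-1}}\lesssim\operatorname{dist}(\theta,\theta')$. Now \eqref{eq:holder} follows from \eqref{eq:interp}.

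\emph{Novikov's equation.} Consider $h=a\tb+b\ta$. Between the peaks $h_x=a\tc+c\ta$ and $h_{xx}=h$. On $I_k$ the expressions for $h$ and $h_x$ have $s$-derivatives $v$ and $r/2$, so their jumps at $x_k$ are $m_k\dot x_k$ and $-\dot m_k$. By \eqref{eq:mdot}, $h-h_{xx}=\dot m$, that is, $\dot u=h$ between the peaks. Moreover $h$ is affine on $I_k$ and $\rho h=(a\ta)'=-\Pi_{11}'/\kappa$. After integration in $\kappa$ we obtain, along the segment, a continuous function $h(s)$ that is affine on each $I_k$ and satisfies
\begin{equation}\label{eq:h}
h=\dot u\ \text{ between the peaks},\qquad \rho h=-\sigma_1'.
\end{equation}

Here $\sigma_1$ is differentiated with respect to the mass and not with respect to $x$. To make use of this we pass to a polygon dual to the graph of $u$. Let
\[
\mathbf n(x)=(e^x,e^{-x}),\qquad \gamma(s)=\tfrac12\big(e^{-x}(u+p),\,e^x(u-p)\big).
\]
By \eqref{eq:up}, $\gamma'=\frac\rho2(-e^{-x},e^x)$. So $\gamma$ is a convex polygonal line with monotone coordinates, and it leaves every bounded set as $s\to\pm\infty$. Its edges $\gamma(I_k)$ have normals $\mathbf n(x_k)$. Since $\gamma\cdot\mathbf n(x)=u$ and $\gamma'\cdot\mathbf n(y)=\rho\sinh(x-y)$, the closed convex region $\mathcal K(u)$ above $\gamma$ satisfies
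\begin{equation}\label{eq:support}
u(y)=\min_{z\in\mathcal K(u)}z\cdot\mathbf n(y),\qquad y\in\R.
\end{equation}
Between two consecutive peaks $u(y)=z\cdot\mathbf n(y)$, where $z$ is the corresponding corner, and so $\dot z\cdot\mathbf n(y)=\dot u(y)$. By \eqref{eq:h} the inward normal velocity of the edge $\gamma(I_k)$ equals $h/|\mathbf n(x_k)|$ at its two ends. Both are affine in $s$, so they agree on the whole edge. The length element is $\frac12|\mathbf n(x_k)|\,ds$. For a compactly supported Lipschitz function $\varphi$ on $\R^2$ we obtain
\begin{equation}\label{eq:area}
\frac d{d\tau}\iint_{\mathcal K(u)}\varphi=-\frac12\int_\R(\varphi\circ\gamma)\rho h\,ds=-\frac12\int_\R(\varphi\circ\gamma)'\sigma_1\,ds .
\end{equation}

Let $u^0,u^1$ be the functions at the ends of the segment and suppose that $\delta=\|u^1-u^0\|_\infty>0$. Exchanging them if necessary, we have $u^1(y)-u^0(y)=\delta$ for some $|y|\le\frac12$. Choose $z\in\mathcal K(u^0)$ with $z\cdot\mathbf n(y)=u^0(y)$. The square $z+[0,\delta/3]^2$ lies in $\mathcal K(u^0)$. It misses $\mathcal K(u^1)$ by \eqref{eq:support}, because $2\cosh\frac12<3$. Let $\varphi$ be the distance to the complement of this square. Its integral is $\delta^3/162$, and its variation along a curve with monotone coordinates is at most $2\delta/3$. Integrating \eqref{eq:area} in $\tau$ gives $\delta^3\lesssim\delta\operatorname{dist}(\theta,\theta')$. By \eqref{eq:interp},
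\[
\|u^1-u^0\|_{H^1}^4\lesssim\operatorname{dist}(\theta,\theta'),
\]
which implies \eqref{eq:holder} since the norms are bounded.
\end{proof}

\section{Almost periodicity of regular solutions}

In this section we strengthen the topology in theorem \ref{th:ap} when the momentum is strictly positive. We use the changes of variable of \cite{HW,DHH}, which take \eqref{eq:lax} to the spectral problems of the Sawada-Kotera and Kaup-Kupershmidt hierarchies.

\begin{theorem}[Sobolev norms]\label{th:smooth}
Let $\nu\in\{1,2\}$, $u_0\in H^3(\T)$ and $u_0-u_0''>0$ on $\T$. Then the solution of \eqref{eq:nloc} is almost periodic with values in $H^3(\T)$. If in addition $u_0$ is smooth, the solution is bounded and almost periodic with values in $H^s(\T)$ for every $s$.
\end{theorem}

\begin{proof}
Suppose first that $u_0$ is smooth. Then $u$ is smooth and $m>0$ for all time \cite{T,Y1}. The trace $T$ of the monodromy matrix of \eqref{eq:lax} is conserved, since \eqref{eq:lax} is half of a Lax pair with periodic coefficients. Put $e^{-2f}=m^{\nu/3}$ and $dy=e^{-2f}dx$. The period $\ell=\int_\T m^{\nu/3}dx$ in $y$ is conserved by \eqref{eq:m}. With $\chi=a$ if $\nu=2$ and $\chi=e^{-2f}a$ if $\nu=1$, problem \eqref{eq:lax} becomes
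\begin{equation}\label{eq:q}
\chi_{yyy}+q\chi_y+\epsilon q_y\chi=\lambda\chi,\qquad q=\frac4{\nu^2}(f_{yy}-f_y^2)-e^{4f},\quad\epsilon=1-\frac\nu2 .
\end{equation}

\emph{Conserved quantities.} Let $z=k+\sum_{n\ge1}z_nk^{-n}$ be the formal solution of the equation for $\chi_y/\chi$,
\begin{equation}\label{eq:ric}
z_{yy}+3zz_y+z^3+qz+\epsilon q_y=k^3 .
\end{equation}
If $q$ has weight $2$ and $\partial_y$ has weight $1$, then $z_n$ is a differential polynomial in $q$ of weight $n+1$, and $z_1=-q/3$. The classical asymptotics for equations with a large parameter \cite[Ch.~6]{CL} give $\log T(k^3)\sim k\ell+\sum k^{-n}\int z_n\,dy$ as $k\to+\infty$. So all the integrals $\int z_n\,dy$ are conserved. The first one gives
\[
\mathcal H=-\int q\,dy=\int_\T\Big(\frac4{\nu^2}\big(\partial_xe^f\big)^2+e^{2f}\Big)dx .
\]
By the Cauchy-Schwarz inequality the oscillation of $f$ is at most $(\mathcal H\ell)^{1/2}$, and $e^{-2f}=\ell$ at some point. Thus $\mathcal H$ and $\ell$ bound $f$ in $H^1$, in either variable, and they bound $q$ in $H^{-1}(dy)$.

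The part of $z$ that is linear in $q$ is $Z=-(\partial_y^2+3k\partial_y+3k^2)^{-1}(k+\epsilon\partial_y)q$. Integrating \eqref{eq:ric}, we see that the quadratic part of $\int z\,dy$ is $-(3k^2)^{-1}\int(3kZ^2+qZ)\,dy$. At frequency $\eta$ this quadratic form has the symbol
\[
-\frac{1-3\epsilon+3\epsilon^2}{3k}\cdot\frac{\eta^2}{9k^4+3k^2\eta^2+\eta^4}
=-\frac{1-3\epsilon+3\epsilon^2}{3k}\cdot\frac{\eta^2(3k^2-\eta^2)}{27k^6-\eta^6}.
\]
Its expansion in $1/k$ contains $\eta^{2l}$ for every $l\ge1$ not divisible by $3$. For these $l$ we get a conserved quantity equal to $\int(\partial_y^lq)^2dy$ plus a linear combination of terms
\[
\int\prod_{i=1}^n\partial_y^{l_i}q\,dy,\qquad n\ge3,\quad\sum_i l_i=2l+4-2n .
\]
Integrating by parts, we may assume $l_i\le l-1$. By the H\"older and Sobolev inequalities such a term is bounded by a constant times $\prod_i\|q\|_{H^{l_i+1/2-1/n}}$. Interpolate each factor between $H^{-1}$ and $H^l$. The total power of $\|q\|_{H^l}$ is $(2l+3-n/2)/(l+1)<2$, so $\|q\|_{H^l}$ is bounded for all time. Since $l$ can be arbitrarily large, the formula for $q$ in \eqref{eq:q} bounds successively all derivatives of $f$. Hence $u$ is bounded in every $H^s$. Interpolation with theorem \ref{th:ap} shows that it is almost periodic in every $H^s$.

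\emph{Data in $H^3$.} Let $\mathcal O$ be the closure in $H^1$ of the orbit of $u_0$. Note that $\mathcal H$ is the square of a Hilbert norm of $e^f$, equivalent to the $H^1$ norm. Approximate $u_0$ in $H^3$ by smooth data and use \eqref{eq:stab}, the bound on $f$ and weak lower semicontinuity. It follows that every point $\bar u_0$ of the orbit, and then of $\mathcal O$, lies in $H^3$, has positive momentum, has the same $\ell$ as $u_0$, and satisfies $\mathcal H(\bar u_0)\le\mathcal H(u_0)$.

Suppose that $u(t_n)\to\bar u_0$ in $H^1$. By theorem \ref{th:ap} a subsequence of $u(\cdot+t_n)$ converges uniformly on $\R$ to the solution $\bar u$ with initial value $\bar u_0$. Along this subsequence $\bar u(-t_n)\to u_0$. We may therefore exchange $u_0$ and $\bar u_0$, and so $\mathcal H$ is constant on $\mathcal O$. For a sequence in $\mathcal O$ that converges in $H^1$, the functions $e^f$ then converge weakly in $H^1$ with convergence of norms, hence strongly. Thus the inclusion of the compact set $\mathcal O\subset H^1$ into $H^3$ is uniformly continuous, and $u$ is almost periodic in $H^3$.
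\end{proof}

\begin{remark}
The dispersive Degasperis-Procesi equation of \cite{FGP} is \eqref{eq:m} with $\nu=1$ for the function $u-1$. Our results therefore apply to all its periodic solutions with $u_0-u_0''\le1$ (strictly, for theorem \ref{th:smooth}); changing the length of the circle affects only the constants. We do not construct Birkhoff coordinates, and we do not know whether theorem \ref{th:smooth} remains true when the momentum has zeros.
\end{remark}

\end{document}
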